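# Steady Transonic Plasma Flows to Absorbing Walls of General Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with the steady flow of ions in a quasineutral plasma towards an absorbing wall. The flow obeys the isothermal Euler system with friction, and the only condition on the wall is Bohm's inequality. For a wall of arbitrary smooth shape and all sufficiently large collision frequencies, we construct a classical flow, both outside a probe and inside a discharge vessel. Its normal velocity on the wall is exactly sonic and has a square root singularity. If the wall is connected and is not a sphere, the flow is transonic. We locate the sonic surface, justify Schottky's diffusion approximation and compute its first correction. For nearly spherical probes a flow is obtained at every collision frequency, including zero. Finally, when collisions are strong enough, the probe flow is the only steady entropy solution satisfying Bohm's inequality, and it attracts every bounded unsteady one of finite relative energy.

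*MR Subject Classification:* 76H05, 35M12, 82D10

## 1 Introduction

The subject of this paper is the steady motion of ions in a quasineutral plasma bounded by an absorbing wall. This motion determines the current collected by a probe and the ionization rate which sustains a discharge, and it has been measured and computed for a long time. As far as we know, however, its existence has been established only in geometries where the equations reduce to ordinary differential equations.

Let $\Omega\subset\mathbb R^d$ be a domain with nonempty compact $C^\infty$ boundary $\Gamma$ and outer unit normal $n$. With Boltzmann electrons, and with the ion sound speed as unit, the ion density $\rho$ and velocity $u$ satisfy
$$\operatorname{div}(\rho u)=\zeta\rho,\qquad \rho(u\cdot\nabla)u+\nabla\rho=-\nu\rho u\quad\text{in }\Omega. \tag{1.1}$$
Here $\zeta\ge0$ is the ionization rate and $\nu\ge0$ is the total rate at which the ions lose velocity. The thin charged sheath on the wall is replaced by the criterion of Bohm [1],
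$$u\cdot n\ge1\quad\text{on }\Gamma. \tag{1.2}$$
Two problems are classical.

* **(P) The probe problem.** $\Omega$ is an exterior domain, $d\ge3$, $\zeta=0$, and $(\rho,u)\to(1,0)$ at infinity.
* **(D) The discharge problem.** $\Omega$ is bounded, $d\ge2$, and the constant $\zeta$ is unknown.

For large $\nu$, Schottky [16] neglected the inertia and put $\rho=0$ on $\Gamma$. This turns (D) into the Dirichlet eigenvalue problem, but makes the velocity infinite at the wall. Persson [12] and Self and Ewald [17] kept the inertia in symmetric geometries, where the flow ends at the sound speed with infinite acceleration. For general geometry, Stangeby and Allen [19] argued that the plasma boundary is a Mach surface, which means that (1.2) holds with equality; see also Riemann [15]. Such arguments presuppose a solution. Hutchinson [9] treated plane objects of arbitrary shape for a different, strongly magnetized model, which is hyperbolic.

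On the rigorous side, Feldman, Ha and Slemrod [6] studied the motion of the plasma-sheath interface for short times. For the Euler–Poisson system, Gérard-Varet, Han-Kwan and Rousset [8] justified the quasineutral limit with supersonic outflow, and Jung, Kwon and Suzuki [10] treated spherically symmetric steady states. Suzuki and Takayama [20] asked how Bohm's criterion depends on the shape of the wall. They constructed steady sheaths over a graph, for ions which are already supersonic at infinity. Steady flows which reach the sound speed on the boundary with infinite acceleration were obtained by Wang and Xin [21] in plane nozzles, where the sonic curve is free, and by Chen, Mei, Zhang and Zhang [2] for a radial semiconductor model.

Our aim is to solve (P) and (D) for a prescribed wall without symmetry. If the flow were nowhere supersonic, (1.2) would force $u=n$ on $\Gamma$, so a velocity potential would satisfy both a Dirichlet and a Neumann condition. One must therefore expect an equation of mixed type with an unknown sonic surface. In addition, the wall is characteristic and the acceleration blows up there. Finally, the tangential velocity produces a mixed second derivative which degenerate elliptic estimates do not control, however small its coefficient is.

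We overcome these difficulties for arbitrary walls when $\nu$ is large, and for nearly spherical probes when $\nu\ge0$ is arbitrary. The exact rate at which the normal velocity becomes sonic is built into the space for the fixed point argument, a device used for plane flows in [21, 22]. The mixed derivative is recovered by a separate estimate near the wall. It uses a multiplier of the kind employed by Friedrichs [7] and, for accelerating transonic flows, by Kuz'min [11]. Uniqueness and stability rest on the relative entropy method of Dafermos [3] and DiPerna [4], with a one-sided gradient bound as in [5]. The additional point is that (1.2) gives the relative flux the right sign on the wall. We do not treat general walls at small $\nu$, and we prove no uniqueness for (D).

The problems are formulated and the main results are stated in §2. Approximate flows are constructed in §3. Existence and the structure of the flows are established in §4, and uniqueness and stability in §5.

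## 2 Formulation of the problems and main results

### 2.1 Regular flows and admissible solutions

Let $z=\operatorname{dist}(x,\Gamma)$, and extend $n$ near $\Gamma$ by $n=-\nabla z$. For (P), set $2^*=2d/(d-2)$.

**Definition 2.1.** A *regular flow* is a bounded solution $(\rho,u)\in C^1(\Omega)\cap C^{1/2}(\overline\Omega)$ of (P) or (D) such that $\inf\rho>0$, $u$ is a gradient, and $u\cdot n=1$ on $\Gamma$. For (P) we also require $u\in L^2$ and $\rho-1\in L^{2^*}$.

Regular probe flows will be compared with solutions which may contain shocks, vorticity and vacuum.

**Definition 2.2.** Let $\Omega$ be an exterior domain. A pair $(\rho,u)\in L^\infty((0,\infty)\times\Omega)$ with $\rho\ge0$ is an *admissible solution* if, with $e=\frac12|u|^2+\ln\rho$,
$$\begin{gathered}\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\rho=-\nu\rho u,\\ \partial_t(\rho e-\rho)+\operatorname{div}(\rho eu)\le-\nu\rho|u|^2\end{gathered} \tag{2.1}$$
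hold in the sense of distributions on $[0,\infty)\times\Omega$ with bounded initial data, and
$$\lim_{s\to0}\frac1s\int_0^T\!\!\int_{\{z<s\}}\rho\,(1-u\cdot n)_+\,dx\,dt=0\quad\text{for all }T>0. \tag{2.2}$$
It is an *admissible steady solution* if, in addition, it is independent of $t$, $\sqrt\rho\,u\in L^2(\Omega)$ and $\rho-1\in L^{2^*}(\Omega)$.

### 2.2 Main results

For (P), let $h$ be the harmonic function with $h=0$ on $\Gamma$ and $h\to1$ at infinity, and let $\lambda_0=0$. For (D), let $h>0$ be a first Dirichlet eigenfunction, with $-\Delta h=\lambda_0h$. In both cases $\sigma=|\nabla h|\big|_\Gamma$ is positive. We begin with arbitrary walls.

**Theorem 2.1.** *For every $\Omega$ there are $\nu_0,z_0>0$ such that (P), respectively (D), has a regular flow for each $\nu\ge\nu_0$. It satisfies*
$$\nu I+\nabla u\ge c_0I\quad\text{in }\Omega \tag{2.3}$$
*with $c_0=\nu/2$. Let $\varepsilon=1/\nu$, and let $p\in(0,1]$ solve $p+1/p=2+z/\varepsilon$. Then*
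$$\rho=h+O(\varepsilon^{1/2})\ \text{ in }\Omega,\qquad 1-u\cdot n=(1-p)\big(1+O(\varepsilon^{1/2})\big)\ \text{ for }z\le z_0, \tag{2.4}$$
$$\rho=\varepsilon\sigma+O(\varepsilon^{3/2}),\qquad u=n-\varepsilon\nabla_\Gamma\ln\sigma+O(\varepsilon^{3/2})\quad\text{on }\Gamma. \tag{2.5}$$

Since $1-p\sim(z/\varepsilon)^{1/2}$ as $z\to0$, the Hölder exponent $1/2$ is optimal. The next theorem describes the sonic surface and the quantities of physical interest.

**Theorem 2.2.** *The flows of Theorem 2.1 have the following properties.*

*(i) There is a function $z_*\ge0$ on $\Gamma$ such that the supersonic region is $\{y-zn(y):y\in\Gamma,\ 0<z<z_*(y)\}$, and*
$$z_*=\tfrac14\varepsilon^5\big(|\nabla_\Gamma\ln\sigma|^4+O(\varepsilon^{1/2})\big).$$
*If $\Gamma$ is connected and is not a sphere, this region is nonempty for large $\nu$.*

*(ii) The current $J=\int_\Gamma\rho u\cdot n$ in (P) and the ionization rate in (D) satisfy*
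$$J=\varepsilon\int_\Gamma\sigma-2\varepsilon^2\int_\Gamma\sigma^2+O(\varepsilon^{5/2}),\qquad \zeta=\varepsilon\lambda_0-2\varepsilon^2\frac{\int_\Gamma\sigma^2}{\int_\Omega h^2}+O(\varepsilon^{5/2}).$$

For nearly spherical probes no collisions are needed.

**Theorem 2.3.** *Let $d\ge3$, $\nu\ge0$ and $\gamma\in C^\infty(S^{d-1})$. For all sufficiently small $\kappa>0$, problem (P) in $\Omega=\{|x|>1+\kappa\gamma(x/|x|)\}$ has a regular flow, and $1-u\cdot n$ is comparable to $z^{1/2}$ near $\Gamma$. If $\nu>1$, then (2.3) holds with some $c_0>0$.*

The last result concerns uniqueness and stability.

**Theorem 2.4.** *Let $(\bar\rho,\bar u)$ be a regular flow for (P) satisfying (2.3) with $c_0>0$.*

*(i) It is the only admissible steady solution.*

*(ii) Let $(\rho,u)$ be an admissible solution, and set $\eta=\frac12\rho|u-\bar u|^2+\rho\ln(\rho/\bar\rho)-\rho+\bar\rho$. If $\eta(0)\in L^1(\Omega)$, then for almost every $t$,*
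$$\int_\Omega\eta(t)+c_0\int_0^t\!\!\int_\Omega\rho|u-\bar u|^2\le\int_\Omega\eta(0). \tag{2.6}$$
*Moreover, $(\rho,\rho u)(t)\to(\bar\rho,\bar\rho\bar u)$ in the weak-star topology of $L^\infty(\Omega)$ as $t\to\infty$.*

Thus, for a probe of any shape and large $\nu$, Bohm's inequality forces Bohm's equality.

## 3 Approximate flows

We treat the two existence theorems together.

* **Case I** (Theorem 2.1): $\varepsilon=1/\nu$ and $\kappa=\varepsilon^{1/2}$.
* **Case II** (Theorem 2.3): $\varepsilon=1$, and $\kappa$ is the size of the deformation.

In both cases $\kappa$ is small. All constants, including those in $\asymp$, are independent of $\kappa$.

### 3.1 The governing equation near the wall

Put $\tau=\nu\varepsilon$ and
$$u=\varepsilon\nabla v,\qquad \rho=\exp\big(-\tau v-\tfrac12|u|^2\big),\qquad\zeta=\varepsilon\lambda. \tag{3.1}$$
The second equation in (1.1) then holds, and the first becomes
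$$\mathcal N(v):=\Delta v-\varepsilon^2D^2v(\nabla v,\nabla v)-\tau|\nabla v|^2=\lambda. \tag{3.2}$$

We use normal coordinates $x=y-zn(y)$, $y\in\Gamma$. The assertions in Case I are invariant under dilations, so we may assume that these coordinates are valid for $0\le z\le5$. In Case II the probe is convex, so they are valid for all $z\ge0$, and $\Gamma$ ranges over a compact smooth family. Let $\nabla',\nabla'^2,\Delta'$ be the intrinsic operators on the level surfaces of $z$. Set $H=\Delta z$ and $\Omega_1=\{z>1\}$.

We write $|f|_j$ for the $H^j(\Gamma)$ norm of $f(z,\cdot)$, defined for scalars by means of $(1-\Delta_\Gamma)^{j/2}$. The notation $f=\mathcal O(m(z))$ means that $|f|_j\le C_jm(z)$ for every $j$. Fix an odd integer $k>(d+3)/2$, so that $H^{k-1}(\Gamma)\subset C^1(\Gamma)$.

Suppose that $v=F(z)+w$ with $F'=-p(z)/\varepsilon$. Set $a=1-p^2$ and
$$\alpha=\varepsilon w_z(2p-\varepsilon w_z),\qquad\beta=2\varepsilon(p-\varepsilon w_z)\nabla'w,\qquad B=\varepsilon^2\nabla'w\otimes\nabla'w. \tag{3.3}$$
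Then $1-\varepsilon^2v_z^2=a+\alpha$. Since
$$D^2v(\nabla v,\nabla v)=v_z^2v_{zz}+2v_z\nabla'v\cdot\nabla'v_z+(\nabla'^2v-v_zD^2z)(\nabla'v,\nabla'v),$$
we obtain
$$\begin{aligned}\mathcal N(v)={}&-\varepsilon^{-1}(ap'+\nu p^2+Hp)+(a+\alpha)w_{zz}+(a'+2\nu p+H)w_z+(\varepsilon p'-\tau)w_z^2\\&+\Delta'w-\tau|\nabla'w|^2+\beta\cdot\nabla'w_z-B:\big(\nabla'^2w+(p/\varepsilon-w_z)D^2z\big).\end{aligned} \tag{3.4}$$

### 3.2 Construction of the approximate flows

**Proposition 3.1.** *In both cases there are a function $V\in C^\infty(\Omega)$, a decreasing function $p(z)$ with $p(0)=1$, and an operator*
$$L\psi=\omega^{-1}\operatorname{div}\big(\omega(I-p^2\nabla z\otimes\nabla z)\nabla\psi\big)$$
*with the following properties. Here $\mathcal Q(\psi)=\mathcal N(V+\psi)-\lambda_0-L\psi$.*

*(i) For $0<z\le2$ we have $V=F(z)+\hat g$, $F'=-p/\varepsilon$ and $\omega=r^2e^{-2g}$. The function $g$ is bounded with all its derivatives, $r=r(z)$ is increasing, and*
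$$r\asymp z+\varepsilon,\qquad a^2\asymp\frac zr,\qquad |p'|\le\frac C{ra},\qquad 0\le a'\le b:=\frac{(r^2a)'}{r^2}\asymp\frac1{ra}, \tag{3.5}$$
$$\varepsilon^{1/2}\hat g=\mathcal O(\kappa),\qquad\varepsilon^{1/2}\hat g_z=\mathcal O(\kappa a),\qquad\hat g_z=0\ \text{ for }z\le\varepsilon. \tag{3.6}$$
*In particular,*
$$L\psi=a\psi_{zz}+b\psi_z+\Delta'\psi+a(H-2g_z)\psi_z-2\nabla'g\cdot\nabla'\psi. \tag{3.7}$$

*(ii) For $0<z<1$, with $w=\hat g+\psi$ in (3.3),*
$$\mathcal Q(\psi)=R+\alpha\psi_{zz}+\beta\cdot\nabla'\psi_z-B:\nabla'^2\psi+\mathcal E, \tag{3.8}$$
$$R=\mathcal Q(0)=\mathcal O(\kappa\varepsilon^{1/2}r^{-2}),\qquad\mathcal E=\kappa r^{-1/2}P_1+P_2+\varepsilon^2P_3+a^{-1}P_0\psi_z^2. \tag{3.9}$$
*Each $P_j$ is a homogeneous polynomial of degree $j$ in $\nabla\psi$ with coefficients $\mathcal O(1)$.*

*(iii) In $\Omega_1$, $\omega\asymp1$ and $L$ is uniformly elliptic, with coefficients bounded with all their derivatives. Also $\|\nabla V\|_{H^{k+1}(\Omega_1)}\le C$, and $V=O(|x|^{2-d})$ at infinity for (P).*

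*(iv) $\|\mathcal Q(0)\|_{H^k\cap L^1(\Omega_1)}\le C\kappa$. On the ball $\|\nabla\psi\|_{H^{k+1}(\Omega_1)}\le\delta\le1$, the map $\mathcal Q$ is Lipschitz into $H^k\cap L^1(\Omega_1)$ with constant $C(\kappa+\delta)$.*

*Proof.* In $\Omega_1$, $\mathcal Q(\psi)$ is a cubic polynomial in $(\nabla\psi,D^2\psi)$. The space $H^k(\Omega_1)$ is an algebra, and a product of two $L^2$ functions is integrable. So for (iv) it suffices to check the bound on $\mathcal Q(0)$, and that the coefficients of the linear part are $O(\kappa)$ in $H^k(\Omega_1)$.

*Case I.* Outside $\{z\le3\}$, replace $z$ by a smooth continuation with values in $[3,4]$ which equals $4$ where the distance to $\Gamma$ is at least $4$. Take $p$ as in Theorem 2.1 and $r=\varepsilon/p$. Then $z+\varepsilon\le r\le z+2\varepsilon$ and
$$z=r(1-p)^2,\quad r'=\frac1a,\quad ap'=-\nu p^2,\quad b=a'+2\nu p=\frac2{ra},\quad\varepsilon p'-\tau=-\frac1a.$$
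This gives (3.5). Set $F=-\ln r-p^2/2+c$, where $c=O(\varepsilon)$ is chosen so that $F(4)=-\ln4$.

The function $g=\ln(z/h)$ is smooth on $\overline\Omega$, and $g=-\ln\sigma$ on $\Gamma$. Choose a smooth nondecreasing $\ell$ with $\ell(s)=0$ for $s\le1$ and $\ell(s)=s$ for $s\ge2$. Put $\hat g(z,y)=g(\varepsilon\ell(z/\varepsilon),y)$ for $z\le2\varepsilon$, and $\hat g=g$ elsewhere. Define $V=F+\hat g$ and $\omega=r^2e^{-2g}$ in all of $\Omega$. Near the wall, $\hat g$, $\hat g_z$ and $\varepsilon\hat g_{zz}$ are $\mathcal O(1)$, and $\hat g-g=\mathcal O(\varepsilon)$. Since $a\asymp1$ for $z\ge\varepsilon$, (3.6) follows.

Consider the polynomial
$$M(\nabla w)=\alpha\hat g_{zz}+\beta\cdot\nabla'\hat g_z-B:\big(\nabla'^2\hat g+(p/\varepsilon-w_z)D^2z\big).$$
Its coefficients of degree one, two and three are $\mathcal O(p)$, $\mathcal O(\varepsilon)$ and $\mathcal O(\varepsilon^2)$, respectively. By (3.4) and (3.7), formula (3.8) holds with
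$$\mathcal E=\Big(p^2H+2ag_z-\frac{2\hat g_z}a\Big)\psi_z+2\nabla'(g-\hat g)\cdot\nabla'\psi-\frac{\psi_z^2}a-|\nabla'\psi|^2+M(\nabla w)-M(\nabla\hat g),$$
$$R=-\frac Hr+a\hat g_{zz}+\Big(\frac2{ra}+H\Big)\hat g_z-\frac{\hat g_z^2}a+\Delta'\hat g-|\nabla'\hat g|^2+M(\nabla\hat g)-\lambda_0.$$
The linear part of $\mathcal E$ has coefficients $\mathcal O(p)$, and $p\le\kappa r^{-1/2}$. So $\mathcal E$ has the required form. For $z\le2\varepsilon$ we have $R=\mathcal O(1/\varepsilon)$. For $z\ge2\varepsilon$ we subtract the equation for $h=ze^{-g}$, namely
$$-\frac Hz+g_{zz}+\Big(\frac2z+H\Big)g_z-g_z^2+\Delta'g-|\nabla'g|^2=\lambda_0,$$
and get $R=\mathcal O(\varepsilon/r^2)$. This proves (ii).

In $\Omega_1$, the functions $V+\ln h$, $\nabla\ln(\omega/h^2)$ and $p\nabla z$ have bounded support and are $O(\varepsilon)$ with all their derivatives. Moreover $\Delta(-\ln h)-|\nabla\ln h|^2=\lambda_0$. The remaining terms of $\mathcal Q(0)$ and of the linear part carry the factor $\varepsilon^2$ and at least two factors from $\nabla V,D^2V$. Hence (iii) and (iv) hold.

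*Case II.* Let $H_0=(d-1)/(1+z)$, and solve
$$ap'=-p(\nu p+H_0),\qquad p(0)=1.$$
Regarded as an equation for $z(p)$, this is regular, with a right side growing at most linearly in $z$. So $z(p)$ exists for $0<p\le1$, and it increases to infinity as $p$ decreases to $0$. The function $pe^{-p^2/2}(1+z)^{d-1}$ is nonincreasing, whence $p\le(1+z)^{1-d}$. For $z\ge1$ all derivatives of $p$ are $O(p)$. On $[0,2]$ we have $(a^2)'=4p^2(\nu p+H_0)\asymp1$.

Define $r$ by $r(0)=1$ and $2ar'/r=2\nu p+p^2H_0$. It is bounded because $d\ge3$, and (3.5) holds. Take $g=\hat g=0$, $\omega=r^2$ and $V=F=\int_z^\infty p$. By (3.4), formula (3.8) holds for all $z>0$, with $R=(H_0-H)p$ and
$$\mathcal E=p^2(H-H_0)\psi_z+(p'-\nu)\psi_z^2-\nu|\nabla'\psi|^2-(p-\psi_z)B:D^2z.$$
Now $H=\sum_i(z+R_i(y))^{-1}$, where $R_i=1+O(\kappa)$ are the principal radii of $\Gamma$. Hence $H-H_0=O(\kappa(1+z)^{-2})$ with all its derivatives, and (ii)–(iv) follow. $\square$

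It remains to solve $L\psi+\mathcal Q(\psi)=\mu$, where $\mu=\lambda-\lambda_0$ is zero for (P) and is an unknown constant for (D).

## 4 Existence and structure of regular flows

In this section $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are norms in the variable $z\in(0,1)$. Let $Y$ be the Banach space with norm
$$\|f\|_Y=\big\|r|f|_k\big\|_2+\big\|r^{3/2}|f|_{k-1}\big\|_\infty+\|f\|_{H^k\cap L^1(\Omega_1)}.$$
Let $X$ be the Banach space of all $\psi\in H^2_{\rm loc}(\Omega)$ for which
$$\begin{aligned}\|\psi\|_X={}&\big\|r|\psi|_{k+2}+ra^{1/2}|\psi_z|_{k+1}+a^{-1}|\psi_z|_k+ra|\psi_{zz}|_k\big\|_2+\|\nabla\psi\|_{H^{k+1}(\Omega_1)}\\&+\big\|r^{1/2}\big(|\psi|_{k+1}+|\psi_z|_k+a^{-1}|\psi_z|_{k-1}+ra|\psi_{zz}|_{k-1}\big)\big\|_\infty\end{aligned}$$
is finite. For (P) we add $\|\psi\|_{L^{2^*}(\Omega_1)}$ to the norm. Integration in $z$ and Sobolev's inequality give
$$\big\||\psi|_k\big\|_\infty+\|\psi\|_{L^\infty(\Omega)}\le C\|\psi\|_X.$$
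Every $\psi\in X$ has $\psi_z=0$ on $\Gamma$, so $v=V+\psi$ satisfies $u\cdot n=1$ there.

### 4.1 A degenerate elliptic problem

**Lemma 4.1.** *There is a linear operator $G:Y\to X$ with $\|G\|\le C$ such that $\psi=Gf$ solves $L\psi+f=\mu$. Here $\mu=0$ for (P), and $\mu=\int\omega f/\int\omega$ for (D). If $|f|_j$ is bounded on $(0,\varepsilon)$ for every $j$, then $|\psi|_j+a^{-1}|\psi_z|_j+a|\psi_{zz}|_j$ is bounded on $(0,\varepsilon')$ for every $j$ and every $\varepsilon'<\varepsilon$.*

*Proof.* By (3.5), $\int_z^1r^{-2}a^{-1}\le C/r(z)$. Hence
$$|\psi(z)|_j\le|\psi(1)|_j+Cr^{-1/2}\big\|ra^{1/2}|\psi_z|_j\big\|_2. \tag{4.1}$$
Consider the functions $\psi\in H^1_{\rm loc}(\Omega)$ of finite energy
$$\int_\Omega\omega\big(|\nabla\psi|^2-p^2(\nabla z\cdot\nabla\psi)^2\big),$$
with $\psi\in L^{2^*}(\Omega_1)$ for (P) and $\int_{\Omega_1}\psi=0$ for (D). No condition is imposed on $\Gamma$. By (4.1) and the Sobolev or Poincaré inequality in $\Omega_1$, they form a Hilbert space, on which $\psi\mapsto\int\omega(f-\mu)\psi$ has norm at most $C\|f\|_Y$. The Riesz theorem gives a weak solution with energy at most $C\|f\|_Y^2$. For (D), the choice of $\mu$ makes the weak formulation valid for constant test functions as well.

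The functions $r$ and $a$ do not depend on $y$. So tangential difference quotients give, for $j\ge1$ and fixed $0<s<s'\le2$,
$$\int_0^sr^2\big(a|\psi_z|_j^2+|\psi|_{j+1}^2\big)dz\le C_{j,s,s'}\int_0^{s'}r^2\big(|f-\mu|_{j-1}^2+a|\psi_z|_{j-1}^2+|\psi|_j^2\big)dz. \tag{4.2}$$
Induction up to $j=k+1$ bounds $\|r|\psi|_{k+2}+ra^{1/2}|\psi_z|_{k+1}\|_2$ by $C\|f\|_Y$. This controls the trace on $\{z=1\}$ in $H^{k+3/2}$, and elliptic estimates in $\Omega_1$ then control $\|\nabla\psi\|_{H^{k+1}(\Omega_1)}$. The bound on $r^{1/2}|\psi|_{k+1}$ follows from (4.1).

Write the equation as $(r^2a\psi_z)_z=r^2f_1$, where
$$f_1=\mu-f-\Delta'\psi-a(H-2g_z)\psi_z+2\nabla'g\cdot\nabla'\psi,\qquad\big\|r|f_1|_k\big\|_2\le C\|f\|_Y.$$
The weak formulation gives $r^2a\psi_z=0$ at $z=0$. Since $r$ increases and $ra^2\asymp z$,
$$a^{-1}|\psi_z|_j\le\frac Cz\int_0^zr|f_1|_j\,dz'. \tag{4.3}$$
For $j=k$, Hardy's inequality bounds $\|a^{-1}|\psi_z|_k\|_2$, and the Cauchy–Schwarz inequality bounds $\|r^{1/2}|\psi_z|_k\|_\infty$. Therefore $\|r^{3/2}|f_1|_{k-1}\|_\infty\le C\|f\|_Y$. Now (4.3) with $j=k-1$ bounds $\|r^{1/2}a^{-1}|\psi_z|_{k-1}\|_\infty$. The two norms of $\psi_{zz}$ are estimated from $a\psi_{zz}=f_1-b\psi_z$.

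The last assertion follows in the same way, using (4.2) for all $j$ with $s'<\varepsilon$. $\square$

### 4.2 The nonlinear terms

The term $\beta\cdot\nabla'\psi_z$ does not map $X$ into $Y$, because $X$ controls $|\psi_z|_{k+1}$ only with the weight $a^{1/2}$. We therefore regularize near the wall. Let $\pi_N$ be the spectral projection of $-\Delta_\Gamma$ on $[0,N]$. It is an orthogonal projection in every $H^j(\Gamma)$. Define
$$\mathcal Q^N(\psi)=\pi_N\mathcal Q(\pi_N\psi)\ \text{ for }z<\varepsilon,\qquad\mathcal Q^N(\psi)=\mathcal Q(\psi)\ \text{ for }z>\varepsilon.$$
Let $\mathcal Q_2^N$ be the contribution of the third term of (3.8) in $\{z<\varepsilon\}$, extended by zero, and let $\mathcal Q_1^N=\mathcal Q^N-\mathcal Q_2^N$. We write
$$\theta=\kappa+\|\psi\|_X,\qquad U=|\psi_z|_{k+1}.$$
Constants do not depend on $N$. We use freely the product inequality $|f_1f_2|_j\le C(\|f_1\|_{C^0}|f_2|_j+|f_1|_j\|f_2\|_{C^0})$ on $\Gamma$.

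**Lemma 4.2.** *We have $\|\mathcal Q_1^N(0)\|_Y\le C\kappa$. On the ball $\|\psi\|_X\le\delta\le1$, the map $\mathcal Q_1^N$ is Lipschitz into $Y$ with constant $C(\kappa+\delta)$. On the same ball, $\mathcal Q_2^N$ is continuous and compact, and*
$$\|\mathcal Q_2^N(\psi)\|_Y\le C\theta\big(\theta+\varepsilon\|U\|_{L^2(0,\varepsilon)}\big). \tag{4.4}$$

*Proof.* Proposition 3.1(iv) covers $\Omega_1$. For $z<1$ all estimates below are expressed through the norms $|\cdot|_j$, so they are not affected by $\pi_N$. The bound on $\mathcal Q_1^N(0)$ follows from (3.9). By (3.6) and $\varepsilon\le Cr$,
$$\varepsilon\big(|w|_{k+1}+|w_z|_k+a^{-1}|w_z|_{k-1}\big)+\big\|\varepsilon r^{-1/2}a^{-1}|w_z|_k\big\|_2\le C\theta. \tag{4.5}$$
Consequently
$$|\alpha|_{k-1}\le C\theta a,\qquad\big\|r^{-1/2}a^{-1}|\alpha|_k\big\|_2\le C\theta,\qquad|\beta|_k+|B|_k\le C\theta. \tag{4.6}$$
It follows that
$$r|\alpha\psi_{zz}|_k\le C\theta\,ra|\psi_{zz}|_k+Cr^{-1/2}a^{-1}|\alpha|_k\|\psi\|_X,\qquad|\alpha\psi_{zz}|_{k-1}\le C\theta a|\psi_{zz}|_{k-1},$$
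and, for $j=k-1,k$,
$$|B:\nabla'^2\psi|_j\le C\theta|\psi|_{j+2},\qquad|\beta\cdot\nabla'\psi_z|_j\le C\theta|\psi_z|_{j+1}.$$
Since $|\nabla\psi|_k+a^{-1}|\psi_z|_{k-1}\le Cr^{-1/2}\|\psi\|_X$, (3.9) gives $r|\mathcal E|_k\le C\theta\|\psi\|_X$.

Recall that $a\asymp1$ for $z\ge\varepsilon$ and $r\asymp\varepsilon$ for $z\le\varepsilon$. We obtain (4.4) and $\|\mathcal Q_1^N(\psi)-\mathcal Q_1^N(0)\|_Y\le C\theta\|\psi\|_X$. Each term is a sum of expressions multilinear in $\psi$ and $w$, and each factor was estimated separately. Replacing one factor at a time by a difference gives the Lipschitz bound.

Finally, for fixed $\kappa$ we have $|\psi_{zz}|_{k-1}\le C(\kappa)z^{-1/2}\|\psi\|_X$. So $\psi\mapsto\pi_N\psi$ is compact from $X$ to $C^1([0,\varepsilon];\operatorname{ran}\pi_N)$. On the latter space $\mathcal Q_2^N$ is continuous with values in $Y$. $\square$

### 4.3 An estimate in the transonic layer

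The next lemma removes the weight $a^{1/2}$. Its proof does not use ellipticity. The positivity comes from the term $b\psi_z$, that is, from the infinite acceleration at the wall.

**Lemma 4.3.** *There is $\theta_0>0$ such that, if $\psi=tG\mathcal Q^N(\psi)$ with $0\le t\le1$ and $\theta\le\theta_0$, then $\varepsilon\|U\|_{L^2(0,\varepsilon)}\le C\theta$.*

*Proof.* We have $L\psi+t\mathcal Q^N(\psi)=\mu$. This equation in $\Omega_1$ shows that $|\mu|\le C\theta$. From now on let $0<z<\varepsilon$. Put $\varphi=\pi_N\psi$, and form $\alpha,\beta,B,\mathcal E$ with $\varphi$ in place of $\psi$. Note that $w_z=\varphi_z$. The equation reads
$$a\psi_{zz}+b\psi_z+\Delta'\psi+t\pi_N\big(\alpha\varphi_{zz}+\beta\cdot\nabla'\varphi_z-B:\nabla'^2\varphi\big)=f, \tag{4.7}$$
where
$$f=\mu-t\pi_N(R+\mathcal E)-a(H-2g_z)\psi_z+2\nabla'g\cdot\nabla'\psi.$$
The last assertion of Lemma 4.1 applies, and it justifies the calculations below.

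Set $W=|\psi|_{k+2}+a|\psi_{zz}|_k+\theta\varepsilon^{-3/2}$. By the definition of $X$,
$$\int_0^\varepsilon(W^2+aU^2)\,dz\le C\theta^2\varepsilon^{-2}, \tag{4.8}$$
$$\|\varphi\|_{C^2}\le C\theta,\qquad\|\varphi_z\|_{C^1}\le C\theta\varepsilon^{-1/2}a,\qquad\|\varphi_{zz}\|_{C^0}\le C\theta\varepsilon^{-3/2}a^{-1}. \tag{4.9}$$
Here the $C^j$ norms are taken on $\Gamma$. We have $\alpha_z=2\varepsilon(p-\varepsilon\varphi_z)\varphi_{zz}+2\varepsilon p'\varphi_z$. Together with (3.3), (3.9) and (4.5), this gives
$$\|\alpha_z\|_{C^0}\le\frac{C\theta}{\varepsilon a},\quad|\alpha|_{k+1}\le C\varepsilon U,\quad|\beta|_{k+1}\le C\varepsilon(U+W),\quad|B|_{k+1}\le C\varepsilon W,\quad\|B_z\|_{C^0}\le C, \tag{4.10}$$
$$|f|_{k+1}\le C\big(\varepsilon^{-1/2}(\theta U+W)+aU\big). \tag{4.11}$$

Since $k$ is odd, $\Lambda=(1-\Delta_\Gamma)^{(k+1)/2}$ is a differential operator. If $c\partial^l$ is a tangential operator of order $l\le2$ with coefficients $c$, Moser's commutator inequality states that
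$$|\Lambda(c\partial^l\phi)-c\partial^l\Lambda\phi|_0\le C\big(\|c\|_{C^1}|\phi|_{k+l}+|c|_{k+1}\|\phi\|_{C^l}\big). \tag{4.12}$$
Let $\Psi=\Lambda\psi$ and $\Phi=\Lambda\varphi=\pi_N\Psi$. Choose a nonincreasing cutoff $\chi(z)$ supported in $[0,\varepsilon)$, equal to $1$ on $[0,\varepsilon/2]$, with $|\chi'|\le C/\varepsilon$. Put
$$E=\int_0^\varepsilon\frac{\chi U^2}{\varepsilon a}\,dz,\qquad K=\theta E+\frac1\varepsilon\int_0^\varepsilon(\chi UW+W^2+aU^2)\,dz.$$
Apply $\Lambda$ to (4.7), multiply by $\chi\Psi_z$, and integrate with respect to the product measure $dy\,dz$. In the projected terms the multiplier becomes $\chi\Phi_z$. We estimate the terms in turn.

(a) The first two terms give
$$\int_0^\varepsilon\big(\chi(b-a'/2)-\chi'a/2\big)U^2dz\ge cE$$
by (3.5). There is no boundary term, since $a(0)=0$.

(b) Let $m^{ij}$ be the inverse metric of the level surfaces. After commuting $\Lambda$ and integrating by parts in $y$, the term $\Delta'\psi$ gives $-\iint\chi m^{ij}\Psi_i\Psi_{jz}+O(K)$. Integration in $z$ turns this into
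$$\tfrac12|\nabla_\Gamma\Psi(0)|_0^2+O(K).$$

(c) For $B:\nabla'^2\varphi$, the commutator is bounded by $CW$, owing to (4.6), (4.9), (4.10) and (4.12). The integrations in (b) then give $O(K)$ and a boundary term. The latter is at most
$$C\theta|\nabla_\Gamma\Phi(0)|_0^2\le C\theta|\nabla_\Gamma\Psi(0)|_0^2$$
in absolute value, so it is absorbed by (b).

(d) For $\beta\cdot\nabla'\varphi_z$, the commutator is bounded by $C\theta(U+W)$. Moreover,
$$\Big|\int_\Gamma(\beta\cdot\nabla'\Phi_z)\Phi_z\,dy\Big|\le C\|\beta\|_{C^1}U^2\le C\theta U^2.$$
So this term is $O(K)$.

(e) For $\alpha\varphi_{zz}$, the commutator is bounded by $C\theta(W+\varepsilon^{-1/2}a^{-1}U)$, which contributes $O(K)$. Since $\alpha=0$ at $z=0$, the principal part is $-\frac12\iint(\chi\alpha)_z\Phi_z^2$. This is $O(K)$ by (4.6) and (4.10).

(f) The right side is $O(K)$ by (4.11).

Altogether $E\le CK$. Young's inequality, $a\le1$ and (4.8) yield
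$$E\le(C\theta+\tfrac14)E+C\theta^2\varepsilon^{-3}.$$
For small $\theta_0$ we conclude that $\int_0^{\varepsilon/2}U^2\le\varepsilon E\le C\theta^2\varepsilon^{-2}$. On $(\varepsilon/2,\varepsilon)$ we have $a\asymp1$, and the same bound follows from (4.8). $\square$

### 4.4 Existence of regular flows

We use the following case of Petryshyn's fixed point theorem [13]. *Let $T$ map a closed ball centered at $0$ in a Banach space into that space. Suppose that $T$ is the sum of a strict contraction and a continuous compact map. If $\psi=tT\psi$ has no solution on the boundary of the ball for $0<t<1$, then $T$ has a fixed point.*

*Proof of Theorems 2.1 and 2.3.* Consider $T=G\mathcal Q_1^N+G\mathcal Q_2^N$ on the ball $\|\psi\|_X\le\delta$. Fix $\delta$ small, independently of $\kappa$ and $N$, and let $\kappa\le\delta$. By Lemmas 4.1 and 4.2, $T$ is the sum of a strict contraction and a continuous compact map. By Lemmas 4.2 and 4.3, every solution of $\psi=tT\psi$ in the ball satisfies
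$$\theta\le C\kappa+C\theta^2.$$
Since $\theta\le2\delta$, this gives $\theta\le2C\kappa$, which is less than $\delta$ for small $\kappa$. Hence there are $\psi_N$ and $\mu_N$ with
$$L\psi_N+\mathcal Q^N(\psi_N)=\mu_N,\qquad\|\psi_N\|_X+|\mu_N|\le C\kappa.$$

Keep $\kappa$ fixed and let $N\to\infty$ along a subsequence. On bounded sets away from $\Gamma$, the functions $\psi_N$ converge to some $\psi$ weakly in $H^2$ and strongly in $H^1$, with uniformly bounded gradients. In $\{z<\varepsilon\}$ the same is true of $\pi_N\psi_N$, with the same limit. The expression $\mathcal Q$ is affine in the second derivatives, and $\pi_N\to I$ strongly. So we may pass to the limit, and
$$L\psi+\mathcal Q(\psi)=\mu,\qquad\|\psi\|_X+|\mu|\le C\kappa.$$
Thus $v=V+\psi$ solves (3.2) with $\lambda=\lambda_0+\mu$. Define $(\rho,u)$ by (3.1).

For $z\le1$, (4.5) gives
$$1-u\cdot n=1-p+\varepsilon w_z=(1-p)(1+O(\kappa)). \tag{4.13}$$
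This proves the assertions on the normal velocity in both theorems.

For $0<z<2$, the function $\psi$ is continuous in $z$ with values in $H^{k+1}(\Gamma)$, and $C^1$ with values in $H^k(\Gamma)$. So all second derivatives of $v$ other than $v_{zz}$ are continuous. The coefficient $1-(u\cdot n)^2$ of $v_{zz}$ in (3.2) is positive there, so $v_{zz}$ is continuous too. With Sobolev's embedding in $\Omega_1$, we get $v\in C^2(\Omega)$. Near $\Gamma$ the tangential derivatives of $u$ are bounded and $|u_z|\le C(\kappa)z^{-1/2}$. Hence $(\rho,u)\in C^{1/2}(\overline\Omega)$. The conditions at infinity follow from Proposition 3.1(iii) and $\psi\in X$. Therefore $(\rho,u)$ is a regular flow.

To check (2.3), note that for $z\le1$
$$\nabla u=-p'\,\nabla z\otimes\nabla z-pD^2z+\varepsilon D^2w.$$
In Case I we have $\nu-p'=\nu/a$ and $\varepsilon|w_{zz}|\le C/a$. All entries of $\nabla u$ other than the normal-normal one are bounded by $C$, and so is $\nabla u$ in $\Omega_1$. Hence $\nu I+\nabla u\ge(\nu-C)I$.

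In Case II the formula holds for all $z$, and $p'<0$. For $z\le1$ we have $-p'\ge c/a$ and $|w_{zz}|\le C\kappa/a$. The other entries of $D^2w$, and all its entries in $\Omega_1$, are $O(\kappa)$. Since $pD^2z\le(1+C\kappa)I$, we get $\nu I+\nabla u\ge(\nu-1-C\kappa)I$.

Finally, in Case I we have $|u|^2=p^2+O(\kappa)$ throughout $\Omega$. By (3.1) and the definition of $F$,
$$\rho=re^{-g}(1+O(\kappa)),\qquad re^{-g}=h+O(\varepsilon).$$
On $\Gamma$ we have $re^{-g}=\varepsilon\sigma$, and the tangential velocity is $\varepsilon\nabla_\Gamma(-\ln\sigma+\psi)$. This proves (2.4) and (2.5). $\square$

### 4.5 The sonic surface, the current and the ionization rate

*Proof of Theorem 2.2.* (i) In $\Omega_1$ we have $|u|\le C\varepsilon$. For $z\le1$,
$$|u|^2=1-a-\alpha+\varepsilon^2|\nabla'w|^2,\qquad|\alpha|\le C\kappa a,\qquad|\nabla'w|\le C.$$
So the flow is subsonic for $z\ge\varepsilon$. For $z<\varepsilon$ we have $a'\ge c/(\varepsilon a)$. As in (4.9) and (4.10), $|\alpha_z|\le C\kappa/(\varepsilon a)$ and $|\partial_z|\nabla'w|^2|\le C$. Thus $|u|$ is strictly decreasing in $z$ there.

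Since $|u|\ge1$ on $\Gamma$, each normal segment contains exactly one sonic point $z_*\in[0,\varepsilon)$. At this point
$$a=\varepsilon^2\big(|\nabla_\Gamma\ln\sigma|^2+O(\kappa)\big).$$
The expansion of $z_*$ follows from $z=\varepsilon a^2/(p(1+p)^2)$.

If $\Gamma$ is connected and $\sigma$ is constant, then $\Gamma$ is a sphere. This is Serrin's theorem [18] for the first eigenfunction, and Reichel's theorem [14] for the capacitary potential. So for any other connected $\Gamma$ we have $\nabla_\Gamma\sigma\not\equiv0$, and $z_*\not\equiv0$ for small $\varepsilon$.

(ii) The tensor $\Pi=\rho(I+u\otimes u)$ satisfies $\operatorname{div}\Pi=-(\nu-\zeta)\rho u$. On $\Gamma$ we have $\Pi(n,n)=2\rho$ and $\nabla h=-\sigma n$. Multiply the equation by $\nabla h$ and integrate by parts on both sides. For (D) this gives
$$(\nu-\zeta)\zeta\int_\Omega\rho h=\lambda_0\int_\Omega\rho h-2\int_\Gamma\rho\sigma-\int_\Omega\rho\,D^2h(u,u).$$
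For (P) we use $\Pi-I$ and $h-1$. There is no contribution from infinity, because $\Pi\to I$, $u\in L^2$, $h-1=O(|x|^{2-d})$ and $\nabla h=O(|x|^{1-d})$. We obtain
$$\nu J=\int_\Gamma\sigma-2\int_\Gamma\rho\sigma-\int_\Omega\rho\,D^2h(u,u).$$
For $z\le1$ we have $\rho|u|^2\le C\varepsilon^2/r$, and $\|u\|_{L^2(\Omega_1)}\le C\varepsilon$. So the last integral in each identity is $O(\varepsilon^2|\ln\varepsilon|)$. Inserting (2.4), (2.5) and $\zeta=O(\varepsilon)$ gives both expansions. $\square$

## 5 Uniqueness and stability of probe flows

Let $(\bar\rho,\bar u)$ and $\eta$ be as in Theorem 2.4, and let $(\rho,u)$ be an admissible solution. Constants may now depend on the bounds of both solutions. Put $\xi=u-\bar u$ and
$$q=\rho u\Big(\tfrac12|\xi|^2+\ln\frac\rho{\bar\rho}\Big)-(\rho-\bar\rho)\bar u=\eta u+(\rho-\bar\rho)\xi.$$

### 5.1 The relative energy inequality

Multiply the mass equation in (2.1) by $\frac12|\bar u|^2-\ln\bar\rho$ and the momentum equation by $-\bar u$, and add both to the energy inequality. These multipliers belong to $C^1(\Omega)$. Using
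$$\operatorname{div}\bar u=-\bar u\cdot\nabla\ln\bar\rho,\qquad\nabla\ln\bar\rho=-(\bar u\cdot\nabla)\bar u-\nu\bar u,$$
we obtain
$$\partial_t\eta+\operatorname{div}q\le-\rho\,(\nu I+\nabla\bar u)(\xi,\xi)\le-c_0\rho|\xi|^2. \tag{5.1}$$
The mass and momentum equations also give
$$\partial_t(\rho\xi)+\operatorname{div}(\rho\xi\otimes u)+\rho(\xi\cdot\nabla)\bar u+\bar\rho\,\nabla(\rho/\bar\rho)=-\nu\rho\xi. \tag{5.2}$$

The next lemma shows that no relative energy enters through the wall.

**Lemma 5.1.** *Let $\vartheta_s=\min\{1,(2z/s-1)_+\}$. For every $T>0$,*
$$\lim_{s\to0}\int_0^T\!\!\int_\Omega(q\cdot\nabla\vartheta_s)_+\,dx\,dt=0.$$

*Proof.* Let $m=\max\{u\cdot n,1\}$ and $j=m\rho/\bar\rho$. Replacing the factor $u\cdot n$ in $q\cdot n$ by $m$ changes it by at most $C\sqrt\rho\,(1-u\cdot n)_+$. Also $|\xi|^2\ge(m-1)^2-C|\bar u\cdot n-1|$. Hence
$$q\cdot n\ge\bar\rho\Big[(j\ln j-j+1)+j\Big(\frac{(m-1)^2}2-\ln m+1-\frac1m\Big)\Big]-C\sqrt\rho\,(1-u\cdot n)_+-C|\bar u\cdot n-1|.$$
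The first parenthesis is nonnegative. The second vanishes at $m=1$ and has derivative $(m-1)(1-m^{-2})\ge0$, so it is nonnegative too. Now $\nabla\vartheta_s=-2n/s$ for $s/2<z<s$, and it vanishes elsewhere. The claim follows from (2.2), the Cauchy–Schwarz inequality, and $\bar u\cdot n=1$ on $\Gamma$. $\square$

Consequently (5.1) may be tested with nonnegative Lipschitz functions of bounded support which do not vanish on $\Gamma$, with no boundary term.

### 5.2 Uniqueness of steady flows

*Proof of Theorem 2.4(i).* We have $q=\eta\bar u+\rho\xi(\frac12|\xi|^2+\ln(\rho/\bar\rho))$ and $\sqrt\rho\,|\ln(\rho/\bar\rho)|\le C|\rho-\bar\rho|$. Hence
$$|q|\le C\big(\rho|\xi|^2+(|\bar u|+\sqrt\rho\,|\xi|)\,|\rho-\bar\rho|\big).$$
Since $q$ is bounded, $\bar u,\sqrt\rho\,\xi\in L^2$ and $\rho-\bar\rho\in L^{2^*}$, it follows that $q\in L^{d/(d-1)}(\Omega)$. Test (5.1) with $\chi(|x|/R)$, where $\chi$ is a fixed cutoff equal to $1$ on $[0,1]$. Then
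$$c_0\int_{\Omega\cap\{|x|<R\}}\rho|\xi|^2\le C\|q\|_{L^{d/(d-1)}(\{|x|>R\})}\to0\quad\text{as }R\to\infty.$$
So $\rho\xi=0$, and (5.2) shows that $\rho/\bar\rho$ is constant. The constant is $1$ because $\rho-\bar\rho\in L^{2^*}$. Thus $\rho=\bar\rho>0$ and $u=\bar u$. $\square$

### 5.3 Stability of steady flows

*Proof of Theorem 2.4(ii).* We have $\eta\ge\frac12\rho|\xi|^2+c(\rho-\bar\rho)^2$. Considering the cases $\rho\ge\bar\rho/2$ and $\rho<\bar\rho/2$ separately, we find $|q|\le C_1\eta$. Test (5.1) on $(0,t)$ with $\chi(|x|+C_1t'-R)$, where $t'$ is the time variable and $\chi$ is nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The terms containing $\chi'$ have the favorable sign. Letting $R\to\infty$ gives (2.6).

Let $t_i\to\infty$. By (2.6), the translates $(\rho\xi)(t_i+\cdot)$ tend to zero in $L^2((0,1)\times\Omega)$. By (5.2), every weak-star limit of $(\rho/\bar\rho)(t_i+\cdot)$ is independent of $x$. This limit equals $1$, because $\rho-\bar\rho$ is bounded in $L^\infty(0,\infty;L^2(\Omega))$ and $\Omega$ has infinite measure. So the translates of $(\rho,\rho u)$ converge weakly-star to $(\bar\rho,\bar\rho\bar u)$ on $(0,1)\times\Omega$.

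By (2.1), after modification on a null set of times, the pairing of $(\rho,\rho u)(t)$ with any function in $C_c^\infty(\Omega)$ is uniformly Lipschitz in $t$. The convergence therefore holds at the times $t_i$ themselves. $\square$
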